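\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[all]{xy}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\gf}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CL}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dn}{\mathfrak{d}_n}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\noproof}{\begin{flushright}$\square$\end{flushright}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
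\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ori}{or}

\begin{document}
\title{Noncommutative geometry and the Deligne-Mumford compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a differential graded Lie algebra of cyclic words whose relative Chevalley-Eilenberg homology recovers, in an explicit stable range, the rational cohomology of the Deligne-Mumford compactification $\Mb_{g,n}$ with its symmetric group action. This holds whenever $2g-2+n>0$, including $n=0$. Hamilton proved a theorem of this kind for the singular quotients of Kontsevich and Looijenga, which forget the components of a curve that carry no marked point. We retain these components by placing auxiliary points on them, and we use one extra letter in the cyclic words to remove the auxiliary points up to homotopy.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

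\subsection{Background}

Kontsevich \cite{kontsymp} used ribbon graphs to express the homology of the moduli spaces of smooth curves through a Lie algebra of noncommutative Hamiltonians. Hamilton \cite{ham} carried this result to the boundary. He deformed the Lie algebra by means of a cobracket, and identified the stable relative Chevalley-Eilenberg complex of the deformation with the complex of stable ribbon graphs. That complex computes the homology of the compactifications of Kontsevich \cite{kontairy} and Looijenga \cite{looi}, taken modulo permutations of the $n\geq 1$ marked points. Operadic versions are due to Barannikov \cite{baran} and Chuang-Lazarev \cite{chlaz}, and a recent treatment with coloured graphs is given by Ulmer \cite{ulmer}.

These compactifications are only quotients of the Deligne-Mumford space $\Mb_{g,n}$, or of its product with a simplex. A Jenkins-Strebel differential vanishes on a component without marked points, so the moduli of that component are lost. For $n=0$ nothing remains.

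The space $\Mb_{g,n}$ itself has been modelled in other ways. When $n\geq 1$ there are cell structures built from nested graphs or arc systems \cite{looi,mcpen,gadgil,zuniga}. There are also homotopical descriptions \cite{charlee,ebgi,desh}, and the Feynman transform of Getzler-Kapranov \cite{getkap}, which take the mapping class groups or the open moduli spaces as their input. To our knowledge, no Lie algebra of noncommutative Hamiltonians has been shown to compute its cohomology.

We construct such an algebra here. It is denoted by $\dn[V]$, where $V$ is a graded symplectic vector space. Its relative Chevalley-Eilenberg homology has summands indexed by a genus $g$ and a weight $K$, which are independent of $V=\gf^{2m|2m}$ once $m\geq 6g-6+2n+3K$. Our main result, Theorem \ref{thm_main}, gives $\sg_n$-equivariant isomorphisms
\[ H^i(\Mb_{g,n})\cong H^i_{g,K}(\dn;\osp) \qquad\text{for all } 2g-2+n>0 \text{ and } K\geq i+2. \]
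A quotient of $\dn[V]$ realises the restriction to $\M_{g,n}$. Compared with the main theorem of \cite{ham}, the singular quotient is replaced by the Deligne-Mumford space, the marked points keep their labels, and the case $n=0$ is included.

The idea is to treat the $n$ marked points as vertices of a graph, and to treat its faces as auxiliary points whose number is arbitrary. Every component of a curve can then be given a face. It remains to forget the faces. A face may shrink to an empty cyclic word $\nu$, and we introduce a letter $t$ whose terms in the differential make the presence of $\nu$ homotopically immaterial.

Several ingredients have precedents. The bracket and cobracket are those of Kontsevich and Schedler \cite{sched}, assembled as in \cite{baran,ham}; we use an even symplectic form where \cite{ham} uses an odd one. Faces are also forgotten by the Bridgeland differential on ribbon graphs \cite{merwil}. Kalugin \cite{kalugin}, proving a conjecture of C\u{a}ld\u{a}raru, showed that this leads to the compactly supported cohomology of the open space $\M_g$, so the part of our theorem about smooth curves is an analogue of his result. The letter $t$ is modelled on the homotopy units of curved Koszul duality \cite{hirmil}. The vanishing arguments with sign coefficients are in the style of Vassiliev \cite{vass}.

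\subsection{Layout of the paper}

Section \ref{sec_js} states the two geometric theorems on which we rely. The Lie algebras are defined in Section \ref{sec_dgla}, and their Chevalley-Eilenberg complexes are translated into graphs in Section \ref{sec_graphs}. Section \ref{sec_cat} introduces a category with the cohomology of $\Mb_{g,n}$ and lets the graph complex take coefficients in its representations. Section \ref{sec_vanish} contains the vanishing results, from which the main theorem is deduced in Section \ref{sec_main}. All vector spaces and homology groups are rational. We fix $g$ and $n$ with $2g-2+n>0$ and put $N:=\{1,\ldots,n\}$.

\subsection{Jenkins-Strebel theory and Dehn spaces} \label{sec_js}

Let $C$ be a stable curve marked by a finite set $Q$. Assign to the marked points nonnegative \emph{perimeters}, not all zero. A component of $C$ is \emph{visible} if it carries a point of positive perimeter. The connected components of the union of the remaining components are the \emph{invisible pieces}.

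Take the critical graph of the Jenkins-Strebel differential on each visible component, and collapse each invisible piece to a vertex which records its genus and its labels. The result is a metric stable ribbon graph. Its faces correspond to the points of positive perimeter. At each vertex, the half-edges fall into one cyclically ordered set for each visible branch. The following theorem is due to Kontsevich and Looijenga \cite{kontairy,looi}; see also \cite[\S 4.1]{mondello} and \cite{zvonkine}.

\begin{theorem} \label{thm_js}
This construction is a continuous proper surjection from $\Mb_{g,Q}\times(\R^Q_{\geq 0}\setminus 0)$ to the space of $Q$-labelled metric stable ribbon graphs of genus $g$. It forgets exactly the moduli of the invisible pieces. It lifts to a continuous equivariant map when $\Mb_{g,Q}$ is replaced by augmented Teichm\"uller space and the space of graphs by the cone on the arc complex. Thus sending the length of an edge to zero contracts that edge, and erases the dual arc on the marking surface.
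\end{theorem}
\noproof

Let $\sigma$ be a multicurve on a closed oriented surface $S$ of genus $g$ with marked set $Q$. The \emph{Dehn space} $\mathcal{D}(S,Q,\sigma)$ is the part of augmented Teichm\"uller space where only curves of $\sigma$ are pinched, modulo the Dehn twists along $\sigma$. The next theorem goes back to Bers; see \cite{hubkoch}.

\begin{theorem} \label{thm_dehn}
The Dehn space is a complex manifold homeomorphic to a Euclidean space. Its projection to $\Mb_{g,Q}$ is a local isomorphism of orbifolds.
\end{theorem}
\noproof

By definition, the fibre over a curve obtained by pinching $\sigma'\subset S'$ consists of the isotopy classes of marked oriented homeomorphisms $S'\to S$ taking $\sigma'$ into $\sigma$, modulo twists along $\sigma$. In particular, over each stratum of $\Mb_{g,Q}$ the projection is a covering, possibly empty.

\section{A family of differential graded Lie algebras} \label{sec_dgla}

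This section defines the algebras $\dn[V]$. As in \cite{ham}, Lie brackets are odd and graded symmetric. The Chevalley-Eilenberg complex of $\mathfrak{g}$ is then $\Sym(\mathfrak{g})$ with the differential
\[ \delta(x_1\cdots x_r):=\sum_{i<j}\pm\{x_i,x_j\}\,x_1\cdots\hat{x}_i\cdots\hat{x}_j\cdots x_r+\sum_i\pm d(x_i)\,x_1\cdots\hat{x}_i\cdots x_r, \]
where the signs are Koszul signs. The axioms of a differential graded Lie algebra are equivalent to $\delta^2=0$. The complex relative to a subalgebra $\mathfrak{k}$ is $C(\mathfrak{g};\mathfrak{k}):=\Sym(\mathfrak{g}/\mathfrak{k})_{\mathfrak{k}}$.

\subsection{Contracting cyclic words}

Let $V$ be a finite-dimensional $\mathbb{Z}/2$-graded vector space with an even, nondegenerate, graded skew-symmetric form $\langle-,-\rangle$. Let $t$ be an additional even letter, which is never paired with anything. Write $\mathfrak{h}$ for the space of cyclic words, that is, the tensor algebra on $V\oplus\gf t$ modulo graded commutators. Put
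\[ B:=\gf[s_1,\ldots,s_n]\otimes\Sym(\Pi\mathfrak{h}), \]
where the $s_i$ are even and $\Pi$ reverses parity. A word $w$ defines a \emph{cycle} $[w]\in\Pi\mathfrak{h}$. The empty word defines an odd cycle $\nu$, so $\nu^2=0$.

The symbols $a,b,a',b',c$ denote letters from $V$. We write formulae for even letters, in which case all cycles anticommute. The Koszul rule supplies the general case.

\begin{defi}
Given two positions in a product of cycles, occupied by letters $a$ and $b$, move the cycles containing them to the front. The \emph{contraction} $D_{ab}$ is then given by
\[ D_{ab}([aw_1bw_2]\,x):=[w_1][w_2]\,x,\qquad D_{ab}([aw_1][bw_2]\,x):=[w_1w_2]\,x. \]
\end{defi}

\begin{lemma} \label{lem_anti}
We have $D_{ba}=-D_{ab}$, and contractions along disjoint pairs of positions anticommute.
\end{lemma}

\begin{proof}
The first claim holds because cycles anticommute. If the two pairs meet no common cycle, the second holds because contractions are odd. Otherwise, up to reversing or exchanging the pairs, there are five cases:
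\[
\begin{array}{l|l|l}
 & D_{a'b'}D_{ab} & D_{ab}D_{a'b'} \\ \hline
{[aw_1bw_2a'w_3b'w_4]} & -[w_3][w_4w_2][w_1] & -[w_1][w_2w_4][w_3] \\
{[aw_1a'w_2bw_3b'w_4]} & [w_2w_1w_4w_3] & -[w_1w_4w_3w_2] \\
{[aw_1bw_2a'w_3][b'w_4]} & [w_3w_2w_4][w_1] & [w_1][w_2w_4w_3] \\
{[aw_1a'w_2][bw_3b'w_4]} & [w_2w_3][w_4w_1] & [w_1w_4][w_3w_2] \\
{[aw_1][bw_2a'w_3][b'w_4]} & [w_3w_1w_2w_4] & -[w_1w_2w_4w_3]
\end{array}
\]
In each row the two results are opposite.
\end{proof}

For monomials $x,y\in B$ define
\[ \{x,y\}:=\sum_{a\in x,\ b\in y}\langle a,b\rangle D_{ab}(xy),\qquad \Delta x:=\sum_{\{a,b\}}\langle a,b\rangle D_{ab}(x),\qquad d:=\Delta+\nu\partial_t. \]
The second sum is over unordered pairs lying in the same cycle. The operator $\partial_t$ deletes one letter $t$ in all possible ways.

\begin{lemma} \label{lem_B}
With these operations $B$ is a differential graded Lie algebra.
\end{lemma}

\begin{proof}
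On $\Sym(B)$ write $\delta=\delta_0+\delta_1$, where $\delta_1$ comes from $\nu\partial_t$. Picture a monomial of $B$ as a sphere with one hole for each cycle, and a contraction as the attachment of a strip. Then $\delta_0$ is the sum of all contractions which do not create a handle. A pair of contractions therefore occurs in $\delta_0^2$ in both orders or in neither, and $\delta_0^2=0$ by Lemma \ref{lem_anti}. Each term of $\delta_1$ deletes a letter $t$ and puts an odd cycle in front. Such terms anticommute with one another and with all contractions.
\end{proof}

\subsection{Construction of the family}

Let the \emph{size} of a monomial be its number of nonempty cycles plus its degree in the $s_i$. Let $B'$ be the span of the monomials other than those of the form $[a]$. Let $J\subset B'$ be the span of the monomials which have size at least three or contain no letter from $V$.

\begin{lemma} \label{lem_ideal}
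The space $B'$ is a differential graded Lie subalgebra of $B$, and $J$ is a differential ideal in $B'$.
\end{lemma}

\begin{proof}
Every term of $dx$ has at least two cycles, and a bracket can produce $[a]$ only if one of its arguments has that form. So $B'$ is a subalgebra.

Monomials without letters from $V$ are central, and $d$ preserves their span. The operator $d$ can lower the size only by emptying a cycle $[ab]$ or $[t]$, and in both cases it produces the factor $\nu^2=0$. Finally, suppose that $x,y\in B'$ have sizes $p$ and $q\geq 1$. A term of $\{x,y\}$ has size $p+q-1$, unless two one-letter cycles merge into $\nu$, when it has size $p+q-2$. In the latter case $q=1$ forces $y=\nu[a]$, and the term vanishes. So every nonzero term has size at least $p$.
\end{proof}

The quotient $\mathfrak{l}:=B'/J$ is spanned by the monomials
\begin{equation} \label{eqn_vertices}
\nu^\epsilon[w],\qquad \nu^\epsilon s_i[w],\qquad \nu^\epsilon[w][w'] \qquad (\epsilon=0,1;\ w,w'\text{ nonempty})
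\end{equation}
which contain a letter from $V$ and are not of the form $[a]$. The monomials $[ab]$ span a subalgebra $\osp$, which acts on the letters as the orthosymplectic algebra of $V$. We call all the other monomials spanning $\mathfrak{l}$ \emph{admissible}. They span a complementary differential graded subalgebra.

Let $\sum e_i\otimes e^i$ be the skew-symmetric tensor with $\sum\langle a,e_i\rangle e^i=a$, and set
\[ \Theta:=\sum_i[t\,e_i\,e^i]\in\mathfrak{l}. \]

\begin{lemma}
The element $\Theta$ is central, and $d\Theta=0$.
\end{lemma}

\begin{proof}
The operator $\{\Theta,-\}$ replaces each letter $a$ in turn by $ta-at$. Around each cycle this sum telescopes to zero. Moreover $\Delta\Theta$ contains no letter from $V$, and $\nu\partial_t\Theta=\nu\sum[e_ie^i]$ vanishes by skew-symmetry.
\end{proof}

\begin{defi}
The differential graded Lie algebra $\dn[V]$ is $\mathfrak{l}\oplus\gf z$, where $z$ is even and central and $dz:=\Theta$. We write $\dn^\circ[V]$ for its quotient by the span of the monomials $\nu s_i[w]$ and $\nu^\epsilon[w][w']$.
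\end{defi}

The last span is a differential ideal. Indeed, a factor $\nu s_i$ is never lost, and by the proof of Lemma \ref{lem_ideal} a monomial $[w][w']$ can lose a nonempty cycle only in a bracket with some $s_i[a]$, which creates the factor $\nu s_i$. The group $\sg_n$ acts on both algebras by permuting the $s_i$.

\section{The nodal ribbon graph complex} \label{sec_graphs}

We now describe the relative Chevalley-Eilenberg complex of $\dn[V]$ by graphs, following the method of \cite{kontsymp,ham}.

\subsection{Nodal ribbon graphs}

\begin{defi}
An oriented \emph{nodal ribbon graph} $\Gamma$ consists of the following data:
\begin{enumerate}
\item a list of admissible monomials, called \emph{vertices}, in which the letters from $V$ have been replaced by distinct even symbols, called \emph{half-edges};
\item a partition $E(\Gamma)$ of the half-edges into ordered pairs, called \emph{edges}.
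\end{enumerate}
Reversing an edge or transposing two cycles reverses the orientation. We write $\ori(\Gamma)$ for the line spanned by the orientations. An isomorphism of graphs is a bijection on the letters, including the letters $t$, which preserves the unoriented structure.
\end{defi}

Call a cycle \emph{live} if it contains a half-edge. We build a closed oriented surface $S_\Gamma$ as follows. Replace each vertex by a sphere with one hole for each live cycle, so by a disc or an annulus. Put the marked point $i$ in the disc of any vertex containing $s_i$. Attach a strip for each edge, and cap off each boundary circle with a disc, called a \emph{face}.

We say that $\Gamma$ has \emph{type} $(g,n)$ if $S_\Gamma$ is connected of genus $g$ and each $s_i$ occurs exactly once. Let $k$ be the number of faces plus the number of cycles which are not live. Let $j$ be the number of letters $t$. The \emph{weight} of $\Gamma$ is $k+j$, and its \emph{degree} is
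\begin{equation} \label{eqn_degree}
\deg\Gamma:=6g-6+2n+3k+2j-|E(\Gamma)|.
\end{equation}
By Euler's formula, the degree is also obtained by counting $1$ for each half-edge, $2$ for each $t$ or $s_i$, $3$ for each cycle and $-6$ for each vertex. Every vertex contributes a nonnegative amount, and the contribution is zero only for $[abc]$, $[ta]$ and $s_i[a]$. Hence a graph of weight at most $K$ has at most $6g-6+2n+3K$ edges, and there are finitely many such graphs.

\begin{defi}
There are three kinds of \emph{move} on an oriented graph.
\begin{enumerate}
\item[(0)] \emph{Contraction.} Apply $D_{ab}$ to an edge $(a,b)$ which does not join two different cycles of one vertex, and merge the vertices at its ends.
\item[(1)] \emph{Deletion.} Remove a letter $t$ and add a cycle $\nu$ to its vertex.
\item[(2)] \emph{Subdivision.} Replace an edge $(a,b)$ by edges $(a,a')$ and $(b',b)$, and add either the vertex $[ta'b']$ or the vertex $-[tb'a']$.
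\end{enumerate}
In (1) and (2) the new cycle is placed first. A move is allowed only if all the resulting vertices are admissible. Let $\delta_0$, $\delta_1$ and $\delta_2$ be the sums of the moves of each kind.
\end{defi}

All moves preserve the type and raise the degree by one. The three kinds change $(k,j)$ by $(0,0)$, $(1,-1)$ and $(0,1)$ respectively.

\begin{lemma} \label{lem_square}
The operator $\delta_0+\delta_1+\delta_2$ has square zero.
\end{lemma}

\begin{proof}
Consider two moves which act on distinct edges or letters of $\Gamma$. By the proofs of Lemmas \ref{lem_B} and \ref{lem_ideal} they are allowed in both orders or in neither, and the two orders cancel. In the remaining terms the first move is a subdivision, and the second acts on a new edge or on the new letter. These terms also cancel in pairs:
\begin{enumerate}
\item Two subdivisions of one edge cancel the term which creates the same two vertices in the opposite order.
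\item Deleting the new letter gives $\nu[a'b']-\nu[b'a']$.
\item Contracting a new edge replaces a half-edge $a$ of $\Gamma$ by $ta-at$. The term with $t$ just after $a$ cancels the term with $t$ just before the next half-edge of the same cycle. \qedhere
\end{enumerate}
\end{proof}

\begin{defi}
The \emph{nodal ribbon graph complex} $\G$ is given in degree $i$ by the product of the spaces $\ori(\Gamma)_{\Aut\Gamma}$ over the isomorphism classes of graphs of type $(g,n)$ and degree $i$. Its differential is $\delta_0+\delta_1+\delta_2$. The graphs of weight greater than $K$ form a subcomplex $\G_{>K}$. We write $\G^\circ$ for the quotient complex in which only the vertices $[w]$, $\nu[w]$ and $s_i[w]$ are retained.
\end{defi}

The next lemma will match our signs with those of cellular chains.

\begin{lemma} \label{lem_orient}
Suppose that $\Gamma$ contains no letter $t$. Let $F(\Gamma)$ be the set consisting of its faces and its cycles $\nu$. There is a natural isomorphism $\ori(\Gamma)\cong\det E(\Gamma)\otimes\det F(\Gamma)$, under which the contraction of $e$ removes $e$ from the front of the first factor.
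\end{lemma}

\begin{proof}
Insert distinct inert even letters after each half-edge and into each empty cycle. Order the edges, and apply the contractions along all of them, in that order, to the product of all the cycles. The result is, up to sign, a product of distinct cycles indexed by $F(\Gamma)$. It therefore defines an element of $\det F(\Gamma)$. By Lemma \ref{lem_anti} this element is alternating in the order of the edges. The last claim follows by putting $e$ first.
\end{proof}

\subsection{Comparison with the Chevalley-Eilenberg complex}

Let $x\in C(\dn[V];\osp)$ be a product of admissible monomials. A partition $\pi$ of its letters from $V$ into pairs defines a graph $\Gamma_\pi$. It also defines a number $\omega_\pi(x)$, the product of the pairings with its Koszul sign. Put
\[ I(x):=\sum_\pi\omega_\pi(x)\,\Gamma_\pi, \]
and extend $I$ linearly over $\gf[z]$. The graphs here may be disconnected and of any type.

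\begin{prop} \label{prop_wick}
\begin{enumerate}
\item We have $I\delta=(\delta_0+\delta_1+\delta_2\partial_z)I$, up to graphs having a component which consists of a vertex $[tab]$ and a loop. These extra terms vanish if $V=\gf^{2m|2m}$.
\item If $V=\gf^{2m|2m}$, then $I$ maps the chains with at most $2m$ letters from $V$ bijectively onto the $\gf[z]$-span of the graphs with at most $m$ edges.
\end{enumerate}
\end{prop}

\begin{proof}
A contraction followed by a pairing of the remaining letters is the same as a pairing with a chosen edge. This gives $\delta_0$, and $\nu\partial_t$ gives $\delta_1$. The remaining part of $\delta$ is $\Theta\partial_z$. If the letters of $\Theta$ are paired with $a$ and $b$, the identities
\[ \sum\langle a,e_i\rangle\langle e^i,b\rangle=\langle a,b\rangle=-\sum\langle a,e^i\rangle\langle e_i,b\rangle \]
give $\delta_2$. If they are paired with each other, we get the extra component, with a coefficient proportional to the superdimension of $V$.

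For (2) we recall the standard computation of the coinvariants of $V^{\otimes l}$ for $l\leq 2m$. Choose a homogeneous Darboux basis $p_i,q_i$; there are $m$ even indices and $m$ odd ones. The diagonal matrices kill a basis tensor unless each $p_i$ occurs in it as often as $q_i$. Suppose that this holds, and that some index $i$ which occurs is odd or occurs in more than one pair. Then some even index $h$ is unused. Replace one $p_i$ by $p_h$, and apply the element of $\osp$ with $p_h\mapsto p_i$ and $q_i\mapsto\pm q_h$. In the coinvariants, this expresses our tensor through tensors in which one $p_i$ and one $q_i$ have become $p_h$ and $q_h$.

By iteration we reach tensors in distinct even letters. The action of the connected group $Sp(2m)$ shows that the class of such a tensor depends, up to sign, only on the pairing which it defines. These classes are dual to the invariant functionals $\omega_\pi$, which proves (2).
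\end{proof}

Take $V=\gf^{2m|2m}$ with $m\geq 6g-6+2n+3K$. By Proposition \ref{prop_wick}, the chains
\[ I^{-1}\left(\frac{z^{K-k-j}}{(K-k-j)!}\,\Gamma\right),\qquad \Gamma\text{ of type }(g,n)\text{ and weight }k+j\leq K, \]
span a finite-dimensional subcomplex of $C(\dn[V];\osp)$. It is a direct summand, since $I$ followed by projection onto these terms is a chain map.

\begin{defi}
We denote the homology of this summand, graded by \eqref{eqn_degree}, by $H^\bullet_{g,K}(\dn;\osp)$. We define $H^\bullet_{g,K}(\dn^\circ;\osp)$ in the same way.
\end{defi}

These groups do not depend on $m$, because $I$ induces isomorphisms
\begin{equation} \label{eqn_summand}
H^\bullet_{g,K}(\dn;\osp)\cong H^\bullet(\G/\G_{>K}),\qquad H^\bullet_{g,K}(\dn^\circ;\osp)\cong H^\bullet(\G^\circ/\G^\circ_{>K}).
\end{equation}

\subsection{A cocycle of degree zero}

Let $V$ be arbitrary. Suppose that $\mu$ is an even formal sum of admissible monomials such that $z+\mu$ is a Maurer-Cartan element, that is,
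\begin{equation} \label{eqn_mc}
d\mu+\tfrac{1}{2}\{\mu,\mu\}+\Theta=0.
\end{equation}
Then $\delta e^{z+\mu}=0$. By Proposition \ref{prop_wick}(1), the part of $I(e^\mu)$ of type $(g,n)$ is a cocycle of $\G$ in each degree. This is the usual partition function construction; compare \cite{hamclasses}.

\begin{lemma} \label{lem_unit}
There is an $\sg_n$-invariant cocycle $\zeta\in\G^0$ to which every graph of degree zero makes a nonzero contribution.
\end{lemma}

\begin{proof}
Let $V$ be spanned by one odd letter $a$ with $\langle a,a\rangle=\kappa$, and put
\[ \mu:=\alpha[a^3]+[ta]+\sum_i s_i[a]. \]
Since $a$ is odd, $[a^2]=[a^4]=0$. The only terms which contribute to \eqref{eqn_mc} are therefore
\[ \Delta[a^3]=\pm3\kappa\,\nu[a],\quad \nu\partial_t[ta]=\nu[a],\quad \{[a^3],[ta]\}=\pm3\kappa[ta^2],\quad \Theta=\pm\kappa^{-1}[ta^2]. \]
Each factor $3$ counts three terms which are permuted by the rotations of $a^3$, and these rotations act without sign. The equation becomes $3\kappa\alpha=\pm1$ and $3\kappa\alpha=\pm\kappa^{-1}$, with signs independent of $\kappa$ and $\alpha$. It has a solution with $\kappa=\pm1$ and $\alpha=\pm\frac13$.

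Let $\zeta$ be the resulting cocycle. The monomials of $\mu$ are exactly the vertices of degree zero. They are even, and their rotational symmetries act without sign. Hence automorphisms of a graph $\Gamma$ of degree zero preserve its orientation, and all the pairings which produce $\Gamma$ contribute equally. If $\Gamma$ has $v$ trivalent vertices, its coefficient is $\pm3^{-v}/|\Aut\Gamma|$.
\end{proof}

\section{A category of surfaces with auxiliary points} \label{sec_cat}

The differential of $\G$ changes $k$, so $\G$ involves the cells of infinitely many moduli spaces. We shall compare it with $\Mb_{g,n}$ through a category in which auxiliary points may be forgotten.

\subsection{The category and its cohomology}

\begin{defi}
An object of $\U$ is a triple $(S,P,\sigma)$. Here $S\supset N$ is a closed oriented surface of genus $g$, the set $P\subset S\setminus N$ is finite, and $\sigma$ is an isotopy class of multicurves in $S\setminus(N\cup P)$. We require every component of $S\setminus(N\cup\sigma)$ to have negative Euler characteristic and to meet $P$.

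A morphism $(S,P,\sigma)\to(S',P',\sigma')$ is an oriented homeomorphism $f$ which fixes $N$ pointwise, satisfies $f(P)\supset P'$, and takes $\sigma$ into $\sigma'$ up to isotopy in $S'\setminus(N\cup P')$. It is taken modulo isotopy relative to $N\cup f^{-1}(P')$ and modulo twists along $\sigma'$.
\end{defi}

Omitting $P$ and all conditions on it gives the Charney-Lee category $\CL$. Let $\U^\circ$ and $\CL^\circ$ be the full subcategories on which $\sigma$ is empty. We use small models of these categories on which $\sg_n$ acts by relabelling.

We write $H^{BM}_\bullet$ for Borel-Moore homology. We shall use the following observation twice. For an oriented surface $A$ and a finite set $Y$, the complement of the configuration space $\Conf_Y(A)$ in $A^Y$ is a union of strata, each fixed pointwise by a transposition. Its Borel-Moore homology therefore contains no sign representation of $\sg_Y$. By Poincar\'e duality,
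\begin{equation} \label{eqn_conf}
H_\bullet(\Conf_Y(A))\otimes_{\sg_Y}\mathrm{sgn}\cong H_\bullet(A^Y)\otimes_{\sg_Y}\mathrm{sgn}.
\end{equation}

\begin{prop} \label{prop_cat}
There are $\sg_n$-equivariant isomorphisms $H^\bullet(B\U)\cong H^\bullet(\Mb_{g,n})$ and $H^\bullet(B\U^\circ)\cong H^\bullet(\M_{g,n})$, compatible with restriction.
\end{prop}

\begin{proof}
For $\CL$ in place of $\U$ this is the theorem of Charney-Lee and Ebert-Giansiracusa \cite{charlee,ebgi}. We include an argument which exhibits the naturality. Each object $y$ of $\CL$ has a Dehn space $\rho_y:\mathcal{D}_y\to\Mb_{g,n}$, functorial in $y$. Consider the complex of sheaves with terms $\bigoplus_{y_0\to\cdots\to y_p}(\rho_{y_0})_!\gf$. Its stalk at a curve of topological type $y$ is the chain complex of the nerve of $y\downarrow\CL$, so it resolves the constant sheaf. By Theorem \ref{thm_dehn}, each $\mathcal{D}_y$ has compactly supported cohomology $\gf$, in the top degree. Hence
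\[ H_i(B\CL)\cong H_c^{6g-6+2n-i}(\Mb_{g,n})\cong H_i(\Mb_{g,n}). \]
The subcomplex indexed by $\CL^\circ$ resolves the extension by zero of the constant sheaf on $\M_{g,n}$. This gives the open case and the compatibility.

Let $q:\U\to\CL$ forget $P$. By the homological form of Quillen's Theorem A, it suffices to show that $y\downarrow q$ is rationally acyclic for each $y=(S,\sigma)$. The same argument will apply to $\U^\circ\to\CL^\circ$.

Let $\mathcal{R}\subset y\downarrow q$ be the full subcategory of pairs $(x,f:y\to qx)$ with $f$ invertible. Given any pair $(x',f)$ with $x'=(S',P',\sigma')$, choose a representative of $f$. Let $x''$ be obtained from $x'$ by keeping only the subsystem $\sigma''\subset\sigma'$ which corresponds to $f(\sigma)$. The representative makes $x''$ an object of $\mathcal{R}$ mapping to $(x',f)$. Any morphism from an object of $\mathcal{R}$ to $(x',f)$ lifts in $\U$ to $x''$. Its lifts form a torsor under the twists along $\sigma'\setminus\sigma''$, and so do the lifts of $f$ to $qx''$. Exactly one lift is therefore a morphism of $\mathcal{R}$. Thus the inclusion of $\mathcal{R}$ has a right adjoint and is a homotopy equivalence.

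By the Birman exact sequence, $\mathcal{R}$ is equivalent to a product of categories $\mathcal{R}(A)$, one for each component $A$ of $S\setminus(N\cup\sigma)$. An object of $\mathcal{R}(A)$ is an injection of a nonempty finite set $Y$ into $A$. A morphism forgets some points and moves the others along a braid. The spaces $\Conf_Y(A)$ are aspherical, so $B\mathcal{R}(A)$ is their homotopy colimit over the forgetful maps.

Filter this homotopy colimit by $|Y|$. The nonempty subsets of $Y$ form a simplex, so the first page of the spectral sequence consists of the left-hand sides of \eqref{eqn_conf}, shifted by $|Y|-1$. We may therefore replace $\Conf_Y(A)$ by $A^Y$, that is, allow the points to collide. In the resulting category, adjoining a fixed point $*\in A$ is a functor. The natural transformations $Y\leftarrow Y\sqcup\{*\}\to\{*\}$ then contract its nerve.
\end{proof}

\subsection{Graphs with coefficients}

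Let $\Gamma$ have type $(g,n)$. Call the core circles of the annular vertices in $S_\Gamma$ its \emph{necks}. A face is \emph{unstable} if it lies in a disc with at most one marked point bounded by a neck, or in an annulus without marked points bounded by two necks. Equivalently, once the necks are pinched, it lies on a component which is contracted by stabilisation.

Let $P_\Gamma$ consist of the centres of the remaining faces. Let $\sigma_\Gamma$ be obtained from the necks by discarding those which bound such discs and identifying parallel ones. Every component of the complement of the necks contains a face, so
\[ u(\Gamma):=(S_\Gamma,P_\Gamma,\sigma_\Gamma) \]
is an object of $\U$. An isomorphism of graphs determines a homeomorphism up to isotopy and twists along necks, and hence an isomorphism in $\U$.

A move $\Gamma\to\Gamma'$ can be drawn on a fixed surface. A deletion changes nothing, and a subdivision inserts a disc into a strip. A contraction forms the new vertex from the strip, the vertices at its ends, and the faces bounded by that edge alone. Thus $S_\Gamma=S_{\Gamma'}$.

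\begin{lemma} \label{lem_move}
For every move, the identity of $S_\Gamma$ defines a morphism $u(\Gamma)\to u(\Gamma')$. Two sequences of moves which cancel in the proof of Lemma \ref{lem_square} define the same morphism.
\end{lemma}

\begin{proof}
For the first claim only contractions need attention. The new vertex $A\subset S_\Gamma$ is a disc with at most one marked point, or an annulus with none. Outside $A$ the two graphs have the same necks and faces, and $\Gamma'$ has no face inside $A$. A neck of $\Gamma$ inside $A$ either bounds a disc in $A$ with at most one marked point, or is isotopic in $A$ to the new neck. Hence a face of $\Gamma'$ which was unstable for $\Gamma$ remains unstable, so that $P_{\Gamma'}\subset P_\Gamma$. For the same reason $\sigma_\Gamma\subset\sigma_{\Gamma'}$ in the complement of $N\cup P_{\Gamma'}$.

In case (3) of the proof of Lemma \ref{lem_square}, both resulting decompositions of $S_\Gamma$ are isotopic to the original one, relative to the marked points and the centres of the faces. In every other case the two resulting decompositions coincide. This proves the second claim.
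\end{proof}

\begin{defi}
For a functor $M$ from $\U$ to vector spaces, put
\[ \G^i(M):=\prod_{\deg\Gamma=i}\big(\ori(\Gamma)\otimes M(u\Gamma)\big)_{\Aut\Gamma}. \]
The differential is the sum over all moves, each acting on $M$ through Lemma \ref{lem_move}. For a functor $M$ on $\U^\circ$ we define $\G^\circ(M)$ in the same way.
\end{defi}

By Lemmas \ref{lem_square} and \ref{lem_move} these are complexes, and the constant functor gives back $\G$ and $\G^\circ$. The groups $\Aut\Gamma$ are finite, so $M\mapsto\G^i(M)$ is exact and preserves products.

\section{Vanishing theorems} \label{sec_vanish}

The number $2k+j$ is preserved by $\delta_0$, and is raised by one by each of $\delta_1$ and $\delta_2$. It defines a complete descending filtration on $\G(M)$. The graded pieces are sums of the complexes $\G_{k,j}(M)$, which consist of the graphs with given $k$ and $j$ and carry the differential $\delta_0$. In this section we study these pieces.

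\subsection{Removing the extra letter}

\begin{lemma} \label{lem_leaves}
For $j>0$ the complexes $\G_{k,j}(M)$ and $\G^\circ_{k,j}(M)$ are acyclic.
\end{lemma}

\begin{proof}
Call a vertex $[ta]$ a \emph{leaf}. Contracting the edge at a leaf replaces the opposite half-edge by $t$. This is always allowed: otherwise the graph would have a single edge, genus zero and at most one marked point. It induces an isomorphism in $\U$, since at most it removes a neck which bounds an unmarked disc, together with the unstable face inside. Conversely, any $t$ which is not on a leaf may be pulled out onto a new leaf, and the vertex that it came from stays admissible. No contraction creates a leaf, because $[a]$ and $[ab]$ are not admissible.

Filter by the number of edges which do not end at a leaf. This filtration is finite, and the graded differential contracts only edges at leaves. The graded complex is a direct sum over the graphs $\Gamma$ without leaves. In the summand of $\Gamma$, each of the $j$ letters $t$ is either in place or pulled out. This summand is
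\[ \big(\ori(\Gamma)\otimes M(u\Gamma)\otimes(\gf\xrightarrow{\ \cong\ }\gf)^{\otimes j}\big)_{\Aut\Gamma}, \]
which is acyclic.
\end{proof}

\subsection{Graphs without the extra letter}

Let $Q=N\sqcup P\sqcup Y$, and give the points of $N$ perimeter zero. Define
\[ \W\subset\Mb_{g,Q}\times\R_{>0}^P\times\R_{\geq0}^Y \]
by two conditions: some perimeter is positive, and every invisible piece is a single sphere with three special points, exactly one of which belongs to $Y$. This set is open, because visibility is an open condition. Such spheres have no moduli, so Theorem \ref{thm_js} decomposes $\W$ itself into orbi-cells $\R_{>0}^{E(\Gamma)}/\Aut\Gamma$.

The graphs which occur are exactly the nodal ribbon graphs of type $(g,n)$ with $j=0$, equipped with a bijection $F(\Gamma)\cong P\sqcup Y$ under which $P$ labels only faces. The vertices have the following meanings:
\[
\begin{array}{l|l}
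{[w]} & \text{an unmarked zero of the quadratic differential} \\
s_i[w],\ \nu[w] & \text{a point of $N$, or of $Y$, with perimeter zero on a visible component} \\
{[w][w']} & \text{a node with two visible branches} \\
\nu s_i[w],\ \nu[w][w'] & \text{an invisible sphere.}
\end{array}
\]
The allowed contractions correspond to the facets of a cell which lie in $\W$. By Lemma \ref{lem_orient}, $\delta_0$ is the cellular boundary twisted by the sign of the labelling.

\begin{prop} \label{prop_range}
The complexes $\G_{>K}$ and $\G^\circ_{>K}$ have no cohomology in degrees below $K$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_leaves} and the completeness of the filtration, it suffices to show that $H^i(\G_{k,0})=0$ for $i<k-1$. Take $P=\emptyset$ and $|Y|=k$. The cell decomposition and \eqref{eqn_degree} give
\[ H^i(\G_{k,0})\cong H^{BM}_{6g-6+2n+3k-i}(\W)\otimes_{\sg_Y}\mathrm{sgn}. \]
Stratify $\W$ by the dual graph of the curve and the set of visible components. A stratum with $e$ nodes is a finite quotient of a product. One factor is a moduli space of real dimension $6g-6+2n+2k-2e$. There is also one factor $\R^r_{\geq0}\setminus0$ for each visible component, and there are at most $e+1$ of these.

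The space $\R^r_{\geq0}\setminus0$ is the product of a closed simplex and a line, so its Borel-Moore homology is $\gf$ in degree one. Hence $H^{BM}_\bullet(\W)$ vanishes above degree $6g-6+2n+2k+1$, as required. For $\G^\circ$ use only the stratum of smooth curves.
\end{proof}

\subsection{Cancelling the auxiliary points}

Call a space with an action of $\sg_Y$ \emph{negligible} if its Borel-Moore homology contains no sign representation. If two out of an invariant closed subset, its complement and the whole space are negligible, then so is the third. It follows that a space with a finite invariant stratification is negligible as soon as each stratum is preserved by some subgroup $\sg_{Y'}$ and is negligible for that subgroup.

\begin{lemma} \label{lem_sign}
Let $|Y|\geq2$. Then $\M_{0,Y\sqcup\{\infty\}}$ is negligible. So is the locus $L_Y\subset\Mb_{0,Y\sqcup\{0,\infty\}}$ of chains of spheres running from $0$ to $\infty$.
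\end{lemma}

\begin{proof}
The equivariant projection $\Conf_Y(\mathbb{C})\to\M_{0,Y\sqcup\{\infty\}}$ has a section, so it is surjective on homology. The first claim follows from \eqref{eqn_conf} and Poincar\'e duality.

By Keel \cite{keel}, the homology of $\Mb_{0,Y\sqcup\{0,\infty\}}$ is spanned by the classes of closures of strata. If two points of $Y$ lie on one component, the corresponding class is fixed by a transposition. Otherwise the curve is a chain of three-pointed spheres, and the class is that of a point. In both cases antisymmetrisation kills the class, so the whole space is negligible. Each stratum outside $L_Y$ has a factor $\M_{0,Y'\sqcup\{\infty\}}$ with $Y'\subset Y$ and $|Y'|\geq2$. The complement of $L_Y$ is thus negligible, and so is $L_Y$.
\end{proof}

For an object $x$ of $\U$, let $M_x$ be the functor which sends $y$ to the space of all functions $\U(y,x)\to\gf$. The constant function $1$ and Lemma \ref{lem_unit} give a cocycle $\zeta\otimes1\in\G^0(M_x)$. The following is the central step of the paper.

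\begin{theorem} \label{thm_acyclic}
The cohomology of $\G(M_x)$ is one-dimensional and is spanned by $\zeta\otimes1$. The same holds for $\G^\circ(M_x)$ when $x$ belongs to $\U^\circ$.
\end{theorem}

\begin{proof}
Write $x=(S,P,\sigma)$. Only graphs with $k\geq|P|$ contribute, and by Lemma \ref{lem_leaves} we need only consider $j=0$. Fix $k$, choose a set $Y$ with $k-|P|$ elements, and let $Q=N\sqcup P\sqcup Y$.

\emph{A geometric model.} Call a component of a curve in $\Mb_{g,Q}$ a \emph{core component} if it survives when we forget $P\sqcup Y$ and stabilise. Let
\[ X\subset\mathcal{D}(S,N\sqcup P,\sigma)\times_{\Mb_{g,N\sqcup P}}\Mb_{g,Q} \]
be the open set on which all the points of $P$ lie on core components. Every piece of $S\setminus\sigma$ meets $P$, so on $X$ every core component carries a point of $P$. Put
\[ \mathcal{E}:=X\times\R_{>0}^P\times\R_{\geq0}^Y, \]
and let $\widetilde{\W}\subset\mathcal{E}$ be the preimage of $\W$.

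By Theorem \ref{thm_dehn}, the map $\widetilde{\W}\to\W$ is a local isomorphism and is a covering over each orbi-cell. A lift of the cell of a labelled graph $\Gamma$ is a morphism $\phi:u(\Gamma)\to x$ which sends the centre of the face labelled $p$ to $p$, for each $p\in P$. By the last part of Theorem \ref{thm_js}, this lift extends over the facet of an edge $e$ exactly when $\phi$ factors through $u(\Gamma)\to u(\Gamma/e)$. The factorisation is then unique, and it gives the lift of the facet. Locally finite cellular chains compute Borel-Moore homology, so
\begin{equation} \label{eqn_bm}
H^i(\G_{k,0}(M_x))\cong H^{BM}_{6g-6+2n+3k-i}(\widetilde{\W})\otimes_{\sg_Y}\mathrm{sgn}.
\end{equation}

\emph{The case $Y\neq\emptyset$.} We claim that $\widetilde{\W}$ is negligible. The space $\mathcal{E}$ has a closed half-line as a factor, so its Borel-Moore homology is zero. It is therefore enough to show that $\mathcal{E}\setminus\widetilde{\W}$ is negligible.

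Let $\mathcal{T}\subset\mathcal{E}$ be the closed set on which the curve has a rational tail with all of its marked points in $Y$. Stratify $\mathcal{T}$ by the dual graph and the set of visible components. On each stratum there is a sphere with one node whose marked points form a set $Y'\subset Y$ with $|Y'|\geq2$. The moduli of this sphere have no effect on the image in $\Mb_{g,N\sqcup P}$. So the stratum is a bundle, on which $\sg_{Y'}$ acts fibrewise, with fibre
\[ \M_{0,Y'\sqcup\{\infty\}}\qquad\text{or}\qquad\M_{0,Y'\sqcup\{\infty\}}\times(\R_{\geq0}^{Y'}\setminus0). \]
The group acts trivially on the Borel-Moore homology of the last factor. By Lemma \ref{lem_sign} and the Leray spectral sequence, the stratum is negligible for $\sg_{Y'}$. Since $\mathcal{T}\setminus\widetilde{\W}$ is a union of strata, it is negligible.

Now consider a point of $\mathcal{E}\setminus(\mathcal{T}\cup\widetilde{\W})$. The components outside the core form trees of spheres. Each tree either meets the core twice and contains no point of $N$, or meets it once and contains at most one. As we are outside $\mathcal{T}$, each tree is a chain, running from the core either back to the core or to a point of $N$.

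All core components are visible. Hence every invisible piece is a subchain, and its moduli lie in $L_{Y'}$ for some nonempty $Y'\subset Y$. As we are outside $\widetilde{\W}$, one of these pieces has $|Y'|\geq2$. Stratify $\mathcal{E}\setminus(\mathcal{T}\cup\widetilde{\W})$ by the labelled stable ribbon graph of Theorem \ref{thm_js}. Varying such a piece exhibits each stratum as a bundle with fibre $L_{Y'}$, on which $\sg_{Y'}$ acts fibrewise. Lemma \ref{lem_sign} shows that it is negligible. This proves the claim, so \eqref{eqn_bm} vanishes for $k>|P|$.

\emph{The case $Y=\emptyset$.} Here $\widetilde{\W}=\mathcal{E}=\mathcal{D}(S,N\sqcup P,\sigma)\times\R^P_{>0}$ is a Euclidean space of dimension $6g-6+2n+3k$. So \eqref{eqn_bm} is $\gf$ for $i=0$ and vanishes otherwise.

By completeness of the filtration, the projection $\G(M_x)\to\G_{|P|,0}(M_x)$ is a quasi-isomorphism. By Lemma \ref{lem_unit}, the image of $\zeta\otimes1$ is nonzero on every top-dimensional cell. There are no graphs of negative degree, so this image spans the cohomology.

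For $\G^\circ$, replace $X$ by its open subset of smooth curves. Then $\widetilde{\W}=\mathcal{E}$ for every $Y$, and the same conclusions follow.
\end{proof}

\section{The main theorem} \label{sec_main}

We can now compare the homology of the Lie algebras of Section \ref{sec_dgla} with the cohomology of the moduli spaces.

\begin{theorem} \label{thm_main}
Let $2g-2+n>0$ and $K\geq1$, and let $V=\gf^{2m|2m}$ with $m\geq6g-6+2n+3K$. There is an $\sg_n$-equivariant commutative diagram
\[ \xymatrix{ H^i(\Mb_{g,n}) \ar[r] \ar[d] & H^i(\M_{g,n}) \ar[d] \\ H^i_{g,K}(\dn;\osp) \ar[r] & H^i_{g,K}(\dn^\circ;\osp) } \]
in which the upper map is restriction and the lower map is induced by $\dn[V]\to\dn^\circ[V]$. The vertical maps are isomorphisms for $i\leq K-2$ and are injective for $i=K-1$. Moreover, $H^i(\G)\cong H^i(\Mb_{g,n})$ for all $i$.
\end{theorem}

Since $\Mb_{g,n}$ has real dimension $6g-6+2n$, a single weight suffices for all of its cohomology.

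\begin{cor}
For $K\geq6g-4+2n$, the graded $\sg_n$-module $H^\bullet(\Mb_{g,n})$ is the part of $H^\bullet_{g,K}(\dn;\osp)$ in degrees at most $6g-6+2n$.
\end{cor}

The construction preceding Lemma \ref{lem_unit} gives a Deligne-Mumford counterpart of the classes in \cite{hamclasses}.

\begin{cor}
Every solution $\mu$ of \eqref{eqn_mc} determines, through the part of $I(e^\mu)$ of type $(g,n)$, a class in $H^\bullet(\Mb_{g,n})$ for every $g$ with $2g-2+n>0$.
\end{cor}

\begin{rem}
Some bound on $K$ is necessary. For $(g,n)=(0,3)$ and $K=1$, the space $\W$ is $\M_{0,4}\times\R_{>0}$. The summand of weight one thus has a two-dimensional group in degree one, although $\Mb_{0,3}$ is a point. We do not claim that the bound $K\geq i+2$ is optimal, and we make no assertion about cup products.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For an object $y$ of $\U$, let $R^\bullet(y)$ be the cochain complex of the nerve of $y\downarrow\U$. This category has an initial object, so $R^\bullet$ is a resolution of the constant functor. Its terms are
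\[ R^p=\prod_{x_0\to\cdots\to x_p}M_{x_0}. \]
A cochain $\xi$ on the nerve of $\U$ pulls back to compatible elements of all the complexes $R^\bullet(y)$. We obtain chain maps
\begin{equation} \label{eqn_zigzag}
\G\longrightarrow\mathrm{Tot}\,\G^\bullet(R^\bullet)\longleftarrow C^\bullet(B\U),
\end{equation}
where the right-hand map is $\xi\mapsto\zeta\otimes\xi$. The double complex lies in the first quadrant.

The left-hand map is a quasi-isomorphism because each functor $\G^i(-)$ is exact. These functors also preserve products. So for each $p$, Theorem \ref{thm_acyclic} identifies the cohomology of $\G^\bullet(R^p)$ with $C^p(B\U)$, through the right-hand map. Hence that map is a quasi-isomorphism too.

The same argument applies to $\G^\circ$ and $\U^\circ$. Projection of graphs and restriction of cochains map \eqref{eqn_zigzag} to its analogue for $\U^\circ$. All these maps are $\sg_n$-equivariant, since $\zeta$ is invariant. Proposition \ref{prop_cat} now gives compatible equivariant isomorphisms
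\[ H^\bullet(\Mb_{g,n})\cong H^\bullet(\G),\qquad H^\bullet(\M_{g,n})\cong H^\bullet(\G^\circ). \]

Define the vertical maps of the theorem by composing these with the projections to $\G/\G_{>K}$ and $\G^\circ/\G^\circ_{>K}$, and then using \eqref{eqn_summand}. By Proposition \ref{prop_range} and the long exact sequence, the projections induce isomorphisms in degrees $i\leq K-2$ and injections in degree $K-1$.
\end{proof}

\end{document}
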